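\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Optimal Proximity Gaps and Correlated Agreement up to Capacity\\ for Random Linear Codes and Random Reed--Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
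Correlated agreement says that, apart from a few exceptional parameters, the codewords close to a curve of received words lie on curves of codewords close to it. The number of exceptional parameters governs the soundness of code-based proof systems. For a random linear code of rate $R$, with gap $\eps$ to the radius $1-R$ and slack $\Theta(\eps n)$, the best known bound for lines is $O(\eps^{-3})$, over alphabets of size $(1/\eps)^{O(1/\eps)}$.

We determine this number up to a constant factor, all the way to the $q$-ary list-decoding capacity. Fix the rate and the degree $\ell$ of the curves. If $q\ge(1/\eps)^{O(\ell)}$ and $H_q(\rho)=1-R-\eps$, then at radius $\rho n$ and slack $0\le\Delta\le\eps n/3$ a random linear code has $\Theta(\min\{q,\,n/(\eps(\Delta+1))\})$ exceptional parameters. In particular, radius $1-R-\eps$ is reached with $\Theta(\eps^{-2})$ exceptions over alphabets of the optimal size $2^{O(1/\eps)}$. The proof also gives list size $O(1/\eps)$ at capacity, with an absolute constant, for every $q\ge\mathrm{poly}(1/\eps)$.

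For random Reed--Solomon codes we obtain $\Theta(\ell n/(\eps(\Delta+1)))$, which is tight in $\ell$ as well, at the best known field size. This upper bound also holds for folded Reed--Solomon codes. For lines without slack over large fields, we determine the count for both random ensembles up to an additive constant.
\end{abstract}

\section{Introduction}
Proximity gaps~\cite{RVW13,BCIKS23} allow a verifier to replace several proximity tests by one. To test words $\mathbf u_0,\dots,\mathbf u_\ell$ against a code $\cC$, it tests the single word $\mathbf u(\alpha)=\sum_j\alpha^j\mathbf u_j$ for a random $\alpha\in\F_q$. This is sound if closeness of $\mathbf u(\alpha)$ to $\cC$ is almost always explained by a curve of codewords close to the whole curve $\mathbf u$. The strongest common form of this property is mutual correlated agreement~\cite{ACFY25}, which asks for such an explanation of every nearby codeword.

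Three quantities measure such a statement. They are the radius $E=\rho n$, the alphabet size $q$, and the number $N$ of exceptional parameters $\alpha$, which gives soundness error $N/q$. One may also allow the explaining curve a slack of $\Delta$ further disagreements. The natural limit for the radius is the list-decoding capacity $H_q(\rho)=1-R$; see~\cite{CS25}.

Random linear codes and random Reed--Solomon (RS) codes are known to approach the radius $1-R$~\cite{GG25,YZ26,GGSW26a,GGSW26b}. For random linear codes, however, all known bounds that are polynomial in the gap $\eps$ need exponentially large alphabets, and they do not match known lower bounds. The statement one would like has the right order of $N$ for every slack, at every radius below capacity. We prove it for curves of any fixed degree, over all alphabets of at least polynomial size in $1/\eps$.

\subsection{Related Work}
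Goyal and Guruswami~\cite{GG25} proved proximity gaps near radius $1-R$ for subspace-design codes and transferred them to random ensembles; see also~\cite{JLR26}. They work through \emph{curve decoding}: among any $a$ nearby codewords, some $b$ lie on one curve. Their value is $a=O(\ell^2/\eps^3)$ for $b=\Theta(\ell/\eps)$.

Yuan and Zhu~\cite{YZ26} gave a direct syndrome-space proof based on the rank of a witness matrix. For lines with slack $\eps n$ it gives $N=(1/\eps)^{O(1/\eps)}$ over alphabets of size $(1/\eps)^{O(1/\eps)}$. Goyal, Guruswami, Sun and Wootters~\cite{GGSW26a,GGSW26b} then obtained $a=O(\ell^2/\eps^3)$ for random ensembles, with the alphabet sizes in Table~\ref{tab}. Without slack this gives $N=O(\ell n/\eps+\ell^2/\eps^3)$. To our knowledge,~\cite{GGSW26b} is the strongest earlier result, and its alphabet sizes for lines match the best known for list decoding. Improving the trade-off for subspace-design codes is posed as a problem in~\cite{GGSW26a}.

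For fixed $q$, random linear codes have list size $O_{q,\rho}(1/\eps)$ at capacity~\cite{GHK11}; see~\cite{GLS26,Sil26} for recent refinements. For RS codes on arbitrary evaluation sets over prime fields, list decoding and mutual correlated agreement now reach capacity, with bounds $n^{O_\eps(1)}$~\cite{BCPZZ26,Jer26}. On the negative side,~\cite[Theorem 3.3]{YZ26} gives $N\ge E+1$ without slack, and~\cite{GYXK26} derives lower bounds on $N$ from large lists.

\subsection{Overview of Our Approach and Contributions}
Write $N_\ell(\cC;E,\Delta)$ for the largest number of exceptional parameters on a degree-$\ell$ curve (Definition~\ref{def:exc}). Upper bounds on it give proximity gaps and correlated agreement from radius $E$ to radius $E+\Delta$.

\paragraph{Random linear codes.}
Our main result is the following; the precise forms are Theorem~\ref{thm:main} and Corollary~\ref{cor:tight}.

\begin{thm}[Informal]
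Fix $R\in(0,1)$ and $\ell\ge1$. Let $\eps>0$ be small, let $q\ge(1/\eps)^{O(\ell)}$, and let $H_q(E/n)=1-R-\eps$. With high probability, a random linear code $\cC$ of rate $R$ has list size $O(1/\eps)$ at radius $E$, and
\[
N_\ell(\cC;E,\Delta)=\Theta\Big(\min\Big\{q,\ \frac{n}{\eps(\Delta+1)}\Big\}\Big)\qquad\text{for all }0\le\Delta\le\eps n/3 .
\]
\end{thm}

We start from the observation of~\cite{YZ26} that the witness matrix has rank $O(\ell/\eps)$. We strengthen it to a budget. On average over coordinates, the witnesses that vanish at a coordinate have rank only $O(\ell)$ more than a fixed basis accounts for. We then extract densest subsets of witnesses greedily. Each one spends a part of the budget proportional to its size, and together they make up a fixed fraction of the witnesses they span. Earlier arguments pass to a single such subset, which costs a further factor of $1/\eps$. To reach capacity, we count zero patterns so that a basis costs exactly its entropy, and every further unit of rank gains more than it costs.

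\begin{rmk}[Comparison with~\cite{YZ26,GGSW26b} for random linear codes]
For fixed $\ell$ and slack $\Theta(\eps n)$, the count falls from $(1/\eps)^{O(1/\eps)}$ in~\cite{YZ26} and $O(\eps^{-3})$ in~\cite{GGSW26b} to the optimal $\Theta(\eps^{-2})$. At radius $1-R-\eps$, the alphabet falls from $(1/\eps)^{O(1/\eps)}$ to $2^{O(1/\eps)}$, also for list decoding. Size $2^{\Omega_R(1/\eps)}$ is needed even for the minimum distance of a random linear code to exceed this radius. Without slack, the main term $\ell n/\eps$ was known for large alphabets; there the new parts are the range of radii, the additive term and the lower bound.
\end{rmk}

\paragraph{Random Reed--Solomon codes.}
A second argument gives the right dependence on $\ell$. It studies dual RS codewords supported on the set of parameters. These turn out to be orthogonal to low-degree polynomials in the nearby codewords, which lets us split the set into two large parts and use induction.

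\begin{thm}[Informal]
Fix $R\in(0,1)$, and let $E=(1-R-\eps)n$ and $0\le\Delta\le\eps n/3$. A random RS code with $q\ge n\cdot2^{O(\ell/\eps^2+\ell\log(2\ell)/\eps)}$ has, with high probability,
\[
N_\ell(\cC;E,\Delta)=\Theta_R\Big(\frac{\ell n}{\eps(\Delta+1)}\Big).
\]
If $q\ge n^3$ and $(1-R)/\eps$ is not an integer, then both random ensembles have
\[
N_1(\cC;E,0)=\big\lfloor (1-R)/\eps\big\rfloor(E+1)+O_{R,\eps}(1).
\]
\end{thm}

The precise forms are Theorem~\ref{thm:large}, Corollary~\ref{cor:tight} and Theorem~\ref{thm:lines}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{Curve decoding at radius $1-R-\eps$ with $b=\Theta(\ell/\eps)$. The rows for~\cite{YZ26} are as tabulated in~\cite{GGSW26b}.}\label{tab}
\begin{tabular}{@{}llll@{}}
\toprule
Code & Source & $a$ & Alphabet size\\
\midrule
Random linear & \cite{YZ26} & $(1/\eps)^{O(\ell/\eps)}$ & $\exp O(\ell\log(1/\eps)/\eps)$\\
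 & \cite{GGSW26b} & $O(\ell^2/\eps^3)$ & $\exp O((\ell+\log(1/\eps))/\eps)$\\
 & Theorem~\ref{thm:main} & $O(\ell^3/\eps^2)$ & $\exp O(1/\eps+\ell\log(2\ell/\eps))$\\
 & Theorem~\ref{thm:large} & $O(\ell/\eps^2)$ & $\exp O(\ell\log(2\ell/\eps)/\eps)$\\
\midrule
Random RS & \cite{YZ26} & $(1/\eps)^{O(\ell/\eps)}$ & $n\exp O(\ell^2/\eps^3)$\\
 & \cite{GGSW26b} & $O(\ell^2/\eps^3)$ & $n\exp O(\ell/\eps^2+\ell\log(2\ell)/\eps)$\\
 & Theorem~\ref{thm:large} & $O(\ell/\eps^2)$ & the same\\
\midrule
Subspace design & \cite{GG25} & $O(\ell^2/\eps^3)$ & any\\
 & Theorem~\ref{thm:large} & $O(\ell/\eps^2)$ & any\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Ideas taken from earlier work.}
The reduction from curve decoding to correlated agreement is from~\cite{GG25}. Passing to a densest subset is a form of the pruning of~\cite{Sri25,AHS26}, as used in~\cite{GG25}. Summing ranks along a flag follows~\cite{GHK11,CZ25}. The first-moment count of row patterns follows~\cite{MRRSW20,LMS25}, and rank-sensitive counting appears in~\cite{GGSW26b}. Extremal subspaces are used in a similar way in~\cite{LMS25}, and the splitting step is an argument of Cayley--Bacharach type.

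\paragraph{What is not settled.}
For $q<(2\ell/\eps)^{O(\ell)}$ we have only the trivial bound $N\le q$. Our dependence on $\ell$ is shown to be tight only over the larger alphabets of Theorem~\ref{thm:large}. We do not improve the field size of~\cite{GGSW26b} for random RS codes. The lower bounds with slack concern mutual correlated agreement.

\section{Preliminaries}
\subsection{General Notation}
Logarithms are binary, $d(\cdot,\cdot)$ is Hamming distance, and $k=Rn$ is an integer. A \emph{random linear code} is the kernel of a uniform matrix in $\F_q^{(n-k)\times n}$. A \emph{random RS code} evaluates the polynomials of degree less than $k$ at a uniform $n$-tuple of distinct points. The upper-bound arguments for general codes also apply to $\F_q$-linear codes whose symbols are vectors over $\F_q$.

We use the following standard estimates, for $q\ge3$ and $0<\delta\le1/2$:
\begin{gather}
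|H_2(x)-H_2(y)|\le H_2(|x-y|),\qquad H_2(x)\le x\log\tfrac ex,\qquad H_2(x)\le x\log\tfrac1\delta+2\delta,\label{eq:H2}\\
H_q(x)\le x+\frac{H_2(x)}{\log q}\le H_q(x)+\frac2q .\label{eq:Hq}
\end{gather}

\subsection{Curves and the proximity-gap property}
Fix $\ell\ge0$ and put $h=\ell+1$. A \emph{curve} is $\mathbf u(z)=\sum_{j\le\ell}z^j\mathbf u_j$ with words $\mathbf u_j$. It is a \emph{code curve} if all its coefficients lie in $\cC$. For curves, $d(\mathbf u,\gamma)$ counts the coordinates where they differ as polynomials.

\begin{defn}\label{def:exc}
A parameter $\alpha\in\F_q$ is \emph{$(E,\Delta)$-exceptional} for $\mathbf u$ if some $\mathbf c\in\cC$ has $d(\mathbf u(\alpha),\mathbf c)\le E$, while every code curve $\gamma$ with $\gamma(\alpha)=\mathbf c$ has $d(\mathbf u,\gamma)>d(\mathbf u(\alpha),\mathbf c)+\Delta$. Let $N_\ell(\cC;E,\Delta)$ be the maximum, over $\mathbf u$, of the number of such parameters.
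\end{defn}

If more than $N=N_\ell(\cC;E,\Delta)$ points of $\mathbf u$ are within $E$ of $\cC$, then some code curve is within $E+\Delta$ of $\mathbf u$. This is the $(\ell,E,E+\Delta,N/q)$-correlated agreement property of~\cite{YZ26}, and it implies the corresponding proximity gap. For $\Delta=0$ and $E<d(\cC)$, the ratio $N/q$ is exactly the usual mutual correlated agreement error.

\begin{defn}
A \emph{decoding} at radius $E$ consists of a curve $\mathbf u$, a set $S\subseteq\F_q$, and codewords $\mathbf c_\alpha$ with $d(\mathbf u(\alpha),\mathbf c_\alpha)\le E$ for $\alpha\in S$. It is \emph{$b$-spread} if every code curve $\gamma$ satisfies $\gamma(\alpha)=\mathbf c_\alpha$ for at most $b$ elements of $S$. Let $a_\ell(\cC;E,b)$ be the largest size of a $b$-spread decoding.
\end{defn}

Thus $a_\ell$ is the curve-decoding parameter of~\cite{GG25}. If $a_0(\cC;E,1)<q$, then it is the list size at radius $E$. The next two lemmas are proved in Appendix~\ref{app}.

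\begin{lemma}[cf.~\cite{GG25}]\label{lem:reduce}
Let $\ell\ge1$ and $b_0=\ell\big(1+\frac E{\Delta+1}\big)$. Then $N_\ell(\cC;E,\Delta)\le a_\ell(\cC;E,b_0)$. If $\cC$ has list size at most $L$ at a radius $E'\ge E$, and $q>\ell L^2$, then also
\[
N_\ell(\cC;E,\Delta)\le Lb_0+a_\ell\Big(\cC;E,\frac{\ell n}{E'+1-E}\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:sample}
Let $M\ge6$, let $\beta\ge h\log M$ be an integer, and let $b\ge\beta$. Every $b$-spread decoding of size at least $Mb$ contains a $\beta$-spread decoding of size $\lfloor M\beta/6\rfloor$.
\end{lemma}

\subsection{Ranks and agreement sets}
Fix a decoding $S$ at radius $E$ and put $p=1-E/n$. Choose sets
\[
A_i\subseteq\{\alpha\in S:\mathbf u(\alpha)_i=(\mathbf c_\alpha)_i\},\qquad i\in[n],
\]
so that each $\alpha$ lies in exactly $pn$ of them. We write $A=A_i$ for a uniform $i\in[n]$. Expectations below are over this $i$, and $\Pr[\alpha\in A]=p$.

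The \emph{rank} $\rk T$, spans and bases of $T\subseteq S$ refer to the vectors $(1,\alpha,\dots,\alpha^\ell,\mathbf c_\alpha)$. Define
\begin{gather*}
Z_m(T)=\Big\{\mu\in\F_q^S:\ \supp\mu\subseteq T,\ \sum_\alpha\mu_\alpha\alpha^j=0\text{ for }0\le j<m\Big\},\\
W(T)=\Big\{\sum_\alpha\mu_\alpha\mathbf c_\alpha:\ \mu\in Z_h(T)\Big\}\subseteq\cC,\qquad s(T)=\dim W(T).
\end{gather*}
Up to sign, $W(T)$ is the image of $Z_h(T)$ under the witness matrix of~\cite{YZ26}, whose columns are $\mathbf u(\alpha)-\mathbf c_\alpha$. Hence every word of $W(A_i)$ vanishes at coordinate $i$.

By Vandermonde, $\dim Z_m(T)=\max\{|T|-m,0\}$ and $s(T)=\max\{\rk T-h,0\}$. If $\gamma$ is the code curve through $h$ elements of $T$, then the words $\mathbf c_\alpha-\gamma(\alpha)$, $\alpha\in T$, span $W(T)$. So $s(T)=0$ exactly when $T$ lies on a code curve, and then $|T|\le b$ if $S$ is $b$-spread.

\begin{lemma}\label{lem:profile}
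Let $T\subseteq S$ be ordered, let $s=s(T)\ge1$, and let $I_i\subseteq A_i\cap T$. There are subspaces $V_i\subseteq\F_q^s$ of dimension $s-s(I_i)$, and an $n\times s$ matrix $X$ of rank $s$ with columns in $\cC$, whose $i$-th row lies in $V_i$. Given $|T|$, $s$ and the positions of the sets $I_i$ in $T$, there are at most $q^{|T|(s+1)}$ possibilities for $(V_1,\dots,V_n)$.
\end{lemma}
\begin{proof}
Let the columns of $X$ be a basis of $W(T)$, and write $\mathbf c_\alpha=\gamma(\alpha)+X\omega_\alpha$ with $\gamma$ as above. Let $V_i$ be the annihilator of $\{\sum\mu_\alpha\omega_\alpha:\mu\in Z_h(I_i)\}$. The matrix $X$ maps the latter space isomorphically onto $W(I_i)$, whose words vanish at $i$. The spaces $V_i$ depend only on the sets $I_i$ and the pairs $(\alpha,\omega_\alpha)$.
\end{proof}

\section{Proximity Gap of Random Linear Codes up to Capacity}
In this section $\ell\ge0$, $b\ge1$, $0<\eps<1$, and $S$ is a $b$-spread decoding.

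\begin{defn}
A set $T\subseteq S$ with $s=s(T)\ge1$ is \emph{dense} if $|T|\ge2b(s+3h)$ and
\[
\frac{|X|}{|T|}\le\frac{s(X)-1/2}{s-1/2}\qquad\text{for every }X\subseteq T\text{ with }s(X)\ge1 .
\]
\end{defn}

\begin{lemma}\label{lem:basis}
If $T$ is dense and $\omega:T\to[0,\infty)$, then some basis $B$ of $T$ has $\omega(B)\le(s+3h)\,\omega(T)/|T|$.
\end{lemma}
\begin{proof}
Every $X\subseteq T$ satisfies $\rk T-\rk X\le(s+3h)|T\setminus X|/|T|$. For $s(X)\ge1$ this follows from the definition. For $s(X)=0$ we have $|X|\le b$, so the right side is at least $s+3h-1/2\ge\rk T$. The greedy minimum-weight basis has exactly $\rk T-\rk\{\omega\le\lambda\}$ elements of weight above $\lambda$. Integrate over $\lambda\ge0$.
\end{proof}

The deterministic part of the proof is the following theorem.

\begin{thm}\label{thm:pack}
Suppose that
\begin{itemize}
\item[(P1)] every $T\subseteq S$ has $\rk T\le2h/\eps$ and $\Ex\rk(A\cap T)\le p\rk T+3h$;
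\item[(P2)] every dense $T\subseteq S$ has $\Ex\big[|A\cap T|\,\one_{s(A\cap T)=0}\big]\ge\eps|T|/4$.
\end{itemize}
Then $|S|\le416\,h^2b/\eps$.
\end{thm}
\begin{proof}
Put $F_0=\emptyset$. Given $F_{j-1}$, choose $T_j\subseteq S\setminus F_{j-1}$ with $s_j=s(T_j)\ge1$ that maximizes $\kappa_j=|T_j|/(s_j-1/2)$. Stop if there is no such set or if $\kappa_j<16hb$. Otherwise let $F_j$ consist of all elements of $S$ in the span of $F_{j-1}\cup T_j$. Let $T_1,\dots,T_m$ be the sets accepted. The $\kappa_j$ are nonincreasing. Each $T_j$ is dense, since $|T_j|\ge8hbs_j\ge2b(s_j+3h)$. The stopping rule gives
\begin{equation}\label{eq:rest}
|S\setminus F_m|\le16hb\cdot\rk S\le32h^2b/\eps .
\end{equation}

\emph{The sets $T_j$ account for $F_m$.} Every $X\subseteq S\setminus F_{j-1}$ has $|X|\le\kappa_j\rk X$. Group the steps by the integer $e$ with $2^e\le\kappa_j<2^{e+1}$. The elements added during group $e$ lie in the span of the sets $T_j$ with $\kappa_j\ge2^e$. Their number is therefore at most $2^{e+1}\sum_{j:\kappa_j\ge2^e}(s_j+h)$. Summing over $e$,
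\begin{equation}\label{eq:account}
|F_m|\le4\sum_j\kappa_j(s_j+h)\le16h\sum_j|T_j| .
\end{equation}

\emph{The sets $T_j$ are small in total.} Let $\mathcal L_j$ be the event that $A\cap T_j\neq\emptyset$ and $s(A\cap T_j)=0$. On this event $|A\cap T_j|\le b$, so (P2) gives $\Pr[\mathcal L_j]\ge\eps|T_j|/(4b)$. Apply Lemma~\ref{lem:basis} with $\omega(\alpha)=\Pr[\mathcal L_j,\ \alpha\in A]$. It gives a basis of $T_j$ of weight at most
\[
(s_j+3h)\,b\Pr[\mathcal L_j]/|T_j|\le\Pr[\mathcal L_j]/2 .
\]
Inside it choose a basis $B_j$ of $F_j$ modulo $F_{j-1}$. Then
\[
\Pr[A\cap T_j\ne\emptyset,\ A\cap B_j=\emptyset]\ge\Pr[\mathcal L_j]/2\ge\eps|T_j|/(8b).
\]
No element of $T_j$ lies in the span of $F_{j-1}$. So the rank of $A\cap T_j$ modulo $F_{j-1}$ is at least $|A\cap B_j|$, and it is at least $1$ when $A\cap T_j\ne\emptyset$. These ranks sum to at most $\rk(A\cap F_m)$. As $\sum_j|B_j|=\rk F_m$, we get
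\[
\Ex\rk(A\cap F_m)\ge p\rk F_m+\frac{\eps}{8b}\sum_j|T_j| .
\]
By (P1), $\sum_j|T_j|\le24hb/\eps$. Combine this with \eqref{eq:rest} and \eqref{eq:account}.
\end{proof}

We turn to the probabilistic part. One union bound supplies both (P1) and (P2).

\begin{lemma}\label{lem:entropy}
Let $q\ge3$, $K\ge2$ and $0<\delta\le1/2$. Let $n\ge c(K/\delta)^2$ for a large absolute constant $c$. With probability at least $1-q^{-\delta n}$, a random linear code has the following property.

Take any decoding $T$ with $|T|\le K$ and $s=s(T)\ge1$, and any basis $B$ of $T$, of size $t=s+h$. Take any $J\subseteq[n]$, and any sets $I_i\subseteq A_i\cap T$ that are empty for $i\notin J$. Put $x=|J|/n$, $x_B=\Ex|I_i\cap B|/t$ and $g=\Ex|I_i\setminus B|$. Then
\begin{equation}\label{eq:entropy}
\Ex\,s(I_i)\le Rs+\frac{\min\{tH_2(x_B),\ H_2(x)+tH_2(x-x_B)\}+g\log(K/\delta)}{\log q}+3\delta .
\end{equation}
\end{lemma}
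\begin{proof}
Order $T$ with $B$ first, and fix $|T|,s,x,x_B,g$. There are at most $K^2(Kn+1)^3$ ways to do so.

The sets $I_i\cap B$ can be chosen in at most $2^{tnH_2(x_B)}$ ways. Alternatively, choosing $J$ and then the missing elements of $B$ gives at most $2^{nH_2(x)+tnH_2(x-x_B)}$ ways. The sets $I_i\setminus B$ can be chosen in at most
\[
\binom{Kn}{gn}\le(K/\delta)^{gn}(1+\delta/K)^{Kn}\le(K/\delta)^{gn}q^{\delta n}
\]
ways. Each choice leaves at most $q^{K(K+1)}$ tuples $(V_i)$ in Lemma~\ref{lem:profile}.

A fixed matrix of rank $s$ has its columns in $\cC$ with probability $q^{-(n-k)s}$. So a fixed tuple occurs with probability at most
\[
q^{\sum_i\dim V_i-(n-k)s}=q^{n(Rs-\Ex s(I_i))}.
\]
The tuples violating \eqref{eq:entropy} thus have total probability at most $K^2(Kn+1)^3q^{K(K+1)-2\delta n}\le q^{-\delta n}$.
\end{proof}

\begin{lemma}\label{lem:P}
Put $\delta=\eps/(18h)$, and suppose that
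\begin{equation}\label{eq:hyp}
p\le1-\eps,\qquad R+\frac{H_2(p)}{\log q}\le p-\eps,\qquad \Lambda:=\frac{\log(K/\delta)}{\log q}\le\frac1{28h}.
\end{equation}
If $\cC$ has the property in Lemma~\ref{lem:entropy} and $|S|\le K$, then (P1) and (P2) hold.
\end{lemma}
\begin{proof}
\emph{(P1).} The case $s(T)=0$ is trivial. Otherwise fix a basis $B$ of $T$, and let $I_i$ be a basis of $A_i\cap T$ containing $A_i\cap B$. With $J=[n]$ we have $x_B=p$ and $g=\Ex\rk(A\cap T)-pt$. So \eqref{eq:entropy} gives
\[
pt+g-h\le\Ex\,s(I_i)\le(p-\eps)t+g/2+3\delta .
\]
Hence $\eps t+g/2\le3h/2$, which proves both bounds.

\emph{(P2).} Let $T$ be dense. Put $v=s(A\cap T)$ and $y=|A\cap T|/|T|$, and let $J$ be the set of coordinates where $v\ge1$. Define
\[
w=\Ex[y\one_J],\qquad m=\Ex[(1-y)\one_J],\qquad\Gamma=\Ex[(v-sy)\one_J].
\]
Since $\Ex y=p$, we must show that $w\le p-\eps/4$. Suppose not. On $J$, density gives $v\ge sy+(1-y)/2$. Hence $m\le2\Gamma$.

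Lemma~\ref{lem:basis}, with $\omega(\alpha)=\Pr[i\in J,\ \alpha\notin A_i]$, gives a basis $B$ with
\begin{equation}\label{eq:missing}
\Ex\big[|B\setminus A|\one_J\big]\le(s+3h)m .
\end{equation}
For $i\in J$, let $I_i$ be a basis of $A_i\cap T$ containing $A_i\cap B$. Then $|I_i\setminus B|=v-s+|B\setminus A_i|$. Whichever subsets of $A_i\cap B$ we use as $I_i$ for $i\notin J$, it follows that
\[
\Ex\,s(I_i)\ge sw+\Gamma,\qquad g\le\Gamma-sm+(s+3h)m\le7h\Gamma .
\]

First take $I_i=A_i\cap B$ for $i\notin J$. Apply \eqref{eq:entropy} with all coordinates active, so that $x_B=p$:
\[
sw+\Gamma\le s(p-\eps)+\frac{hH_2(p)}{\log q}+\frac\Gamma4+3\delta .
\]
As $w>p-\eps/4$, this forces $\Gamma\le\frac43hH_2(p)/\log q$. Put $p'=\min\{p,1-p\}\ge\eps$. By \eqref{eq:H2}, $H_2(p)\le p'\log(K/\delta)$. Therefore $3m\le8h\Lambda p'\le p'$.

Now take $I_i=\emptyset$ for $i\notin J$. Here $x=w+m$, so $|x-p|\le m+\eps/4$. Also $x-x_B\le3m\le p'$ by \eqref{eq:missing}. Using \eqref{eq:H2},
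\begin{gather*}
H_2(x)\le H_2(p)+(m+\eps/4)\log(1/\delta)+2\delta,\\
H_2(x-x_B)\le\min\{H_2(p),\ 3m\log(1/\delta)+2\delta\}.
\end{gather*}
Write $t=(s-1)+(h+1)$. Use the first bound in the minimum $s-1$ times and the second $h+1$ times. This gives
\[
\frac{H_2(x)+tH_2(x-x_B)}{\log q}\le\frac{sH_2(p)}{\log q}+\Lambda(7hm+\eps/4)+6h\delta .
\]
So \eqref{eq:entropy} yields
\[
sw+\Gamma\le s(p-\eps)+21h\Lambda\Gamma+\Lambda\eps/4+9h\delta\le s(p-\eps)+\Gamma+3\eps/4 .
\]
Thus $w\le p-\eps/4$, a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $\ell\ge1$ and $R,\eps\in(0,1)$. Let $q\ge(2\ell/\eps)^{c\ell}$, $n\ge(2\ell/\eps)^c$ and $H_q(E/n)\le1-R-\eps$. With probability at least $1-q^{-\eps n/(c\ell)}$, a random linear code $\cC$ of rate $R$ satisfies all of the following.
\begin{enumerate}
\item Its list size at radius $E$ is at most $c/\eps$.
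\item $a_\ell(\cC;E,b)\le c\ell^2b/\eps$ for every $b\ge1$.
\item For every $\Delta\ge0$,
\[
N_\ell(\cC;E,\Delta)\le c\Big(\frac{\ell E}{\eps(\Delta+1)}+\frac{\ell^3}{\eps^2}\Big).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Put $E'=E+\lfloor\eps n/4\rfloor$ and $\eps'=\eps/8$. By \eqref{eq:H2} and \eqref{eq:Hq}, the number $p=1-E'/n$ satisfies the first two conditions of \eqref{eq:hyp} with $\eps'$ in place of $\eps$.

Let $M=2600h^2/\eps'$, $\beta=\lceil h\log M\rceil$, $K=\lceil M\beta\rceil$ and $\delta=\eps'/(18h)$. Then $K/\delta\le(2h/\eps)^{O(1)}$. So for large $c$ the last condition of \eqref{eq:hyp} holds, as does the condition on $n$ in Lemma~\ref{lem:entropy}.

On the event of that lemma, Lemma~\ref{lem:P} and Theorem~\ref{thm:pack} apply at radius $E'$. They show that every $b$-spread decoding of size at most $K$ has size at most $416h^2b/\eps'$. Hence $a_\ell(\cC;E',b)<Mb$. For $b\le\beta$ this follows by passing to a subset of size $\lceil Mb\rceil$, and for $b>\beta$ it follows from Lemma~\ref{lem:sample}. This proves (2).

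The same argument with degree $0$ and $b=1$ bounds the list size at radius $E'$ by $2600/\eps'$, which proves (1). Statement (3) follows from the second part of Lemma~\ref{lem:reduce}, since $\ell n/(E'+1-E)\le4\ell/\eps$.
\end{proof}

\begin{rmk}
By \eqref{eq:Hq}, the theorem applies at radius $(1-R-\eps)n$ once $q\ge\max\{2^{2/\eps},(4\ell/\eps)^{c\ell}\}$. Our bounds for lines also pass to affine spaces of every dimension, with error $N/(q-1)$. This holds for proximity gaps by~\cite[Lemma 2.4]{YZ26}, and for correlated agreement without slack by~\cite[Lemma 2.6]{YZ26}.
\end{rmk}

\section{Curve Based Correlated Agreement with Optimal Dependence on the Degree}
The next theorem is deterministic. It is a curve analogue of the average-radius list-decoding bound of Chen and Zhang~\cite{CZ25}.

\begin{thm}\label{thm:singleton}
Let $\ell,b\ge1$ be integers and let $\tau\in[0,1]$. Let $S$ be a $b$-spread decoding such that $\Ex\,s(A\cap T)\le\tau s(T)$ for every $T\subseteq S$. Then
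\[
\Ex|A|\le\Big(\tau+\frac{8\ell}b\Big)|S|+(1-\tau)b .
\]
\end{thm}
\begin{proof}
Put $\theta=4\ell/b$ and $\sigma=\tau+\theta$. We may assume that $\tau+2\theta<1$ and $|S|>b$, since otherwise the bound is trivial. In particular $b>8\ell$. For a subspace $D\subseteq\F_q^S$, let $D_A$ consist of its vectors supported in $A$. Define
\[
\ex(D)=\Ex\dim D_A-\sigma\dim D,\qquad\Phi(T)=\max_{D\subseteq Z_b(T)}\ex(D).
\]
We prove by induction on $|T|$ that
\begin{equation}\label{eq:Phi}
\Phi(T)\le\theta|T|-\ell\qquad\text{whenever }|T|\ge b/4 .
\end{equation}
This suffices, because $\ex(Z_b(S))\ge\Ex|A|-b-\sigma(|S|-b)$.

If $\Phi(T)=0$, then \eqref{eq:Phi} holds. Otherwise let $D$ be a maximizer of least dimension. For every nonzero linear map $\varphi$ on $D$,
\begin{equation}\label{eq:heavy}
\Ex\dim\varphi(D_A)-\sigma\dim\varphi(D)=\ex(D)-\ex(\ker\varphi)>0 .
\end{equation}
The support of $D$ has more than $b$ elements, so by induction we may assume that it is all of $T$. Then $s(T)\ge1$. Taking $\varphi(\mu)=\mu_\alpha$ in \eqref{eq:heavy} shows that $\Pr[\alpha\in A]>\sigma$ for $\alpha\in T$.

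\emph{Step 1: a quotient.} Put $W=W(T)$ and $V=W(A\cap T)$. Among subspaces $U\subseteq W$, take a maximizer of $\Ex\dim(U\cap V)-\tau\dim U$ of least dimension. This quantity is at most $0$ at $W$ and equals $0$ at $\{0\}$, so $U\ne W$. Let bars denote images modulo $U$. For $U\subseteq Y\subseteq W$ we have $\dim(\bar Y\cap\bar V)=\dim(Y\cap V)-\dim(U\cap V)$. Maximality of $U$ therefore gives
\begin{equation}\label{eq:design}
\Ex\dim(\bar Y\cap\bar V)\le\tau\dim\bar Y\qquad\text{for every subspace }\bar Y\subseteq\bar W .
\end{equation}
Let $G$ be the space of functions $\alpha\mapsto P(\alpha)+\lambda(\mathbf c_\alpha)$ on $T$. Here $P$ is a polynomial of degree at most $\ell$, and $\lambda$ is a linear functional on $\cC$ that vanishes on $U$.

\emph{Step 2: orthogonality.} We claim that for $\mu\in D$ and $g_1,\dots,g_r\in G$,
\begin{equation}\label{eq:orth}
\sum_\alpha\mu_\alpha\,\alpha^jg_1(\alpha)\cdots g_r(\alpha)=0\qquad\text{if }j+\ell r<b .
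\end{equation}
For $r=0$ this is the definition of $Z_b$. For $r\ge1$, put $f=\alpha^jg_1\cdots g_{r-1}$. By induction on $r$, we have $f\mu\in Z_h(T)$ for all $\mu\in D$. So $\varphi(\mu)=\sum_\alpha f(\alpha)\mu_\alpha\mathbf c_\alpha+U$ maps $D$ into $\bar W$ and $D_A$ into $\bar V$. By \eqref{eq:design}, $\Ex\dim\varphi(D_A)\le\tau\dim\varphi(D)$. Hence $\varphi=0$ by \eqref{eq:heavy}. Thus $f\mu$ is orthogonal to $G$, as claimed.

\emph{Step 3: functions with many zeros.} If $\bar V\ne\bar W$, choose a functional $\lambda$ that vanishes on $V+U$ but not on $W$. The function $\lambda(\mathbf c_\alpha)$ agrees with a polynomial of degree at most $\ell$ on $A\cap T$, but with no such polynomial on $T$. So some nonzero $g\in G$ vanishes on $A\cap T$. By \eqref{eq:design}, $\Pr[\bar V=\bar W]\le\tau$. Hence $\Pr[\alpha\in A,\ \bar V\ne\bar W]>\theta$ for each $\alpha\in T$. Averaging shows that for every $X\subseteq T$, some nonzero $g\in G$ vanishes on at least $\theta|X|$ elements of $X$.

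\emph{Step 4: some nonzero $g\in G$ has at least $b/4$ zeros.} Suppose not. Take $0\ne\mu\in D$, and put $X=\supp\mu$ and $r=\lfloor1/\theta\rfloor+1$. Use Step 3 to choose $g_1,\dots,g_r$ in turn, so that $g_j$ vanishes on at least a $\theta$ fraction of $X\setminus(X_1\cup\dots\cup X_{j-1})$. Here $X_j$ denotes the set of all zeros of $g_j$ in that remainder. Then $|X_j|<b/4$ and
\[
\sum_j|X_j|\ge\big(1-(1-\theta)^r\big)|X|>|X|/2 .
\]
Consider the functions $\alpha^eg_1\cdots g_{j-1}$, for $1\le j\le r$ and $0\le e<|X_j|$. Those with index $j$ vanish on $X_1,\dots,X_{j-1}$ and are independent on $X_j$. So all of them are independent on $X$. Each has $e+\ell(j-1)<b/2$. By \eqref{eq:orth}, their span is totally isotropic for the nondegenerate form $\sum_{\alpha\in X}\mu_\alpha f(\alpha)f'(\alpha)$. Its dimension is therefore at most $|X|/2$, a contradiction.

\emph{Step 5: splitting.} Take $g$ from Step 4. Let $T_0$ be its zero set and put $T_1=T\setminus T_0$. Multiplication by $g$ on $D$ has kernel $D_0\subseteq Z_b(T_0)$. By \eqref{eq:orth}, its image $gD$ lies in $Z_{b-\ell}(T_1)$. The image is nonzero because $D$ has support $T$, so $|T_1|>b-\ell\ge b/4$. The subspace $D_1=gD\cap Z_b(T_1)$ has codimension at most $\ell$ in $gD$. Since $g\cdot D_A\subseteq(gD)_A$,
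\[
\Phi(T)=\ex(D)\le\ex(D_0)+\ex(gD)\le\ex(D_0)+\ex(D_1)+\ell\le\Phi(T_0)+\Phi(T_1)+\ell .
\]
The induction hypothesis for $T_0$ and $T_1$ gives \eqref{eq:Phi}.
\end{proof}

\section{Correlated Agreement for Random Reed--Solomon Codes}
We use the following estimate of~\cite{GGSW26b}, which sharpens one of~\cite{LMS25}. It is the case of a single profile with full row span, with the threshold rate bounded from below using the zero subspace.

\begin{lemma}[{\cite[Theorem 1.2(1)]{GGSW26b}}]\label{lem:RS}
Let $0<\eta\le1$, $\eta n\ge2s$ and $q>\max\{n,s(k-1)\}$. Let $V_1,\dots,V_n\subseteq\F_q^s$ be subspaces with $\sum_i(s-\dim V_i)\ge(R+\eta)sn$. The probability that a random RS code contains the columns of a rank-$s$ matrix whose $i$-th row lies in $V_i$ for every $i$ is at most
\[
s\Big(\frac{2esk}{\eta(q-n)}\Big)^{\eta n/2}.
\]
\end{lemma}

A code is an \emph{$(s_0,\tau)$-subspace design} if $\Ex_i\dim\{\mathbf c\in W:\mathbf c_i=0\}\le\tau\dim W$ for all subspaces $W\subseteq\cC$ of dimension at most $s_0$. Folded RS codes of rate $R$ with folding parameter $m\ge s_0$ have this property with $\tau=Rm/(m-s_0+1)$~\cite{GK16}. So case (c) below covers them with $m=O(\ell/\eps^2)$.

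\begin{thm}\label{thm:large}
There is an absolute constant $c$ with the following property. Fix $\ell\ge1$ and $R,\eps\in(0,1)$, and let $E\le(1-R-\eps)n$. Let $\cC$ be one of the following:
\begin{itemize}
\item[(a)] a random RS code of rate $R$ with $q\ge n\cdot2^{c(\ell/\eps^2+\ell\log(2\ell)/\eps)}$;
\item[(b)] a random linear code of rate $R$ with $q\ge(2\ell/\eps)^{c\ell/\eps}$;
\item[(c)] a $(\lceil4h/\eps\rceil,\,R+\eps/2)$-subspace design.
\end{itemize}
Then, with probability $1-2^{-\Omega(n)}$ in cases (a) and (b), and always in case (c),
\[
a_\ell(\cC;E,b)\le\frac{30b}\eps\quad\text{for }b\ge\Big\lceil\frac{32\ell}\eps\Big\rceil,\qquad
N_\ell(\cC;E,\Delta)\le\frac{c\ell}\eps\Big(\frac E{\Delta+1}+\frac1\eps\Big)\quad\text{for }\Delta\ge0 .
\]
\end{thm}
\begin{proof}
Put $\tau=R+\eps/2$, $s_0=\lceil4h/\eps\rceil$, $\beta=\lceil32\ell/\eps\rceil$ and $K=\lfloor5\beta/\eps\rfloor$. We first show that
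\begin{equation}\label{eq:M}
\Ex\,s(A\cap T)\le\tau s(T)\quad\text{for every decoding $T$ with }|T|\le K,\ s(T)\le s_0 .
\end{equation}
In case (c) this is immediate.

In the other cases, suppose that $T$ violates \eqref{eq:M}, and put $s=s(T)\ge1$. Fix a basis $B$ of $T$, and let $I_i$ be a basis of $A_i\cap T$ containing $A_i\cap B$. If $g=\Ex|I_i\setminus B|$ exceeds $h$, delete elements outside $B$ until $g=h$. After such a deletion, $\Ex\,s(I_i)\ge\Ex|I_i|-h=p(s+h)\ge\tau s$. So in either case
\[
g\le h\qquad\text{and}\qquad\Ex\,s(I_i)\ge\tau s .
\]

In case (b), Lemma~\ref{lem:entropy} with $\delta=\eps/18$ gives
\[
\Ex\,s(I_i)\le Rs+\frac{s+h+h\log(K/\delta)}{\log q}+\frac\eps6<\tau s,
\]
a contradiction.

In case (a), fix $|T|$ and $s$. There are at most $2^{(s+h)n}(eK^h)^n$ sequences $(I_i)$ with $g\le h$. By Lemma~\ref{lem:profile} and Lemma~\ref{lem:RS} with $\eta=\eps/2$, the probability of a violation is at most
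\[
Ks_0^2\,q^{K(s_0+1)}\big(2^{s_0+h}eK^h\big)^n\Big(\frac{4es_0n}{\eps(q-n)}\Big)^{\eps n/4}.
\]
This is $2^{-\Omega(n)}$ once $\log(q/n)$ is a large multiple of $(s_0+h\log K)/\eps$, which our bound on $q$ ensures.

Now assume \eqref{eq:M}, and suppose that $S$ is a $\beta$-spread decoding of size $K$. If $s(S)\ge s_0$, an independent $T\subseteq S$ of size $s_0+h$ would have $\Ex\,s(A\cap T)\ge ps_0-h>\tau s_0$. So $s(S)<s_0$, and Theorem~\ref{thm:singleton} applies. It gives $(R+\eps)K\le(R+3\eps/4)K+\beta$, contradicting $K>4\beta/\eps$. Lemma~\ref{lem:sample} with $M=30/\eps$ now bounds $a_\ell$, and Lemma~\ref{lem:reduce} bounds $N_\ell$.
\end{proof}

\section{Matching Lower Bounds}
Both of our constructions use the same test for an exceptional parameter.

\begin{lemma}\label{lem:test}
Let $\gamma$ be a code curve with $d(\mathbf u,\gamma)=E+\Delta+1$, and suppose that $d(\cC)\ge E+2\Delta+2$. Then every $\alpha$ with $d(\mathbf u(\alpha),\gamma(\alpha))\le E$ is $(E,\Delta)$-exceptional.
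\end{lemma}
\begin{proof}
Suppose that a code curve $\gamma'$ has $\gamma'(\alpha)=\gamma(\alpha)$ and $d(\mathbf u,\gamma')\le d(\mathbf u(\alpha),\gamma(\alpha))+\Delta$. Both curves differ from $\mathbf u$ wherever $\mathbf u(\alpha)$ differs from $\gamma(\alpha)$. So $\gamma-\gamma'$ is supported on at most $E+2\Delta+1$ coordinates, and hence $\gamma'=\gamma$. But $d(\mathbf u,\gamma)>E+\Delta$.
\end{proof}

\begin{prop}\label{prop:grid}
Let $\cC\subseteq\F_q^n$ be any linear code of minimum distance $d\ge E+2\Delta+2$, where $E\ge\Delta+1$. Let $\ell\ge1$ and $L=\lceil E/(2(d-E))\rceil$, and suppose that $q>\ell^\ell L$. Then
\[
N_\ell(\cC;E,\Delta)\ge\frac12\min\Big\{q,\ \frac{\ell E^2}{8(d-E)(\Delta+1)}\Big\}.
\]
\end{prop}
\begin{proof}
Put $e=E+\Delta+1$ and $M=\lfloor e/(2\Delta+2)\rfloor\ge E/(4\Delta+4)$. Take a codeword $\mathbf c$ of weight $d$. Its support has room for disjoint blocks $Y_1,\dots,Y_L$ of size $d-e$ and $X_1,\dots,X_M$ of size $\Delta+1$.

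There are $\binom q\ell\ge(q/\ell)^\ell>Lq^{\ell-1}$ monic polynomials of degree $\ell$ with $\ell$ distinct roots in $\F_q$. So $L$ of them differ only in the constant term. Write them as $P-\lambda_1,\dots,P-\lambda_L$, and let $\Omega$ be the set of their $\ell L$ roots. Averaging over random shifts gives $\beta_1,\dots,\beta_M$ with
\[
\Big|\bigcup_m(\beta_m+\Omega)\Big|\ge q\big(1-(1-\ell L/q)^M\big)\ge\tfrac12\min\{q,\ell LM\}.
\]
Choose $\lambda_0\notin\{\lambda_1,\dots,\lambda_L\}$. Let $\mathbf u(z)_i$ be $\lambda_j\mathbf c_i$ on $Y_j$, let it be $P(z-\beta_m)\mathbf c_i$ on $X_m$, and let it be $\lambda_0\mathbf c_i$ elsewhere. For $j\ge1$, the constant curve $\lambda_j\mathbf c$ is at distance exactly $e$ from $\mathbf u$. If $P(\alpha-\beta_m)=\lambda_j$, then $\mathbf u(\alpha)$ also agrees with $\lambda_j\mathbf c$ on $X_m$. By Lemma~\ref{lem:test}, every element of $\bigcup_m(\beta_m+\Omega)$ is exceptional.
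\end{proof}

\begin{cor}\label{cor:tight}
Fix $R\in(0,1)$, $\ell\ge1$, and $\eps>0$ small enough in terms of $R$. The following hold with probability $1-o(1)$ as $n\to\infty$, for all $0\le\Delta\le\eps n/3$.
\begin{enumerate}
\item For a random linear code with $q$ as in Theorem~\ref{thm:main} and $1-R-2\eps\le H_q(E/n)\le1-R-\eps$,
\[
N_\ell(\cC;E,\Delta)=\Theta_{R,\ell}\Big(\min\Big\{q,\frac n{\eps(\Delta+1)}\Big\}\Big).
\]
\item For a random RS code with $q$ as in Theorem~\ref{thm:large} and $E=\lfloor(1-R-\eps)n\rfloor$,
\[
N_\ell(\cC;E,\Delta)=\Theta_R\Big(\frac{\ell n}{\eps(\Delta+1)}\Big).
\]
\end{enumerate}
\end{cor}
\begin{proof}
The upper bounds follow from Theorems~\ref{thm:main} and~\ref{thm:large}. For the lower bounds, Proposition~\ref{prop:grid} applies once $E=\Omega_R(n)$ and $0.9\eps n\le d(\cC)-E\le3\eps n$. This is clear for RS codes.

For a random linear code, count the one-dimensional subspaces of $\cC$ spanned by words of weight at most $xn$, where $x\le1-1/q$. This count is a sum of pairwise independent indicators, with mean $q^{(H_q(x)-1+R+o(1))n}$. By Markov and Chebyshev, $d(\cC)/n=H_q^{-1}(1-R)+o(1)$. Since $q$ is large, \eqref{eq:Hq} places both $E/n$ and $H_q^{-1}(1-R)$ in $[(1-R)/2,\,1-R/2]$. On this interval $0.9\le H_q'\le1.1$, and the claim follows.
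\end{proof}

For lines without slack we can identify the leading constant.

\begin{prop}\label{prop:lines}
Let $\cC\subseteq\F_q^n$ be a linear code with $d(\cC)\ge E+2$ whose projection to any $k_0\ge2$ coordinates is onto. Suppose that $L(n-E+1-k_0)\le n-k_0+2$ and $q>L^2(E+1)^2$. Then some line has at least $L(E+1)$ parameters that are $(E,0)$-exceptional, and it is at distance exactly $E+1$ from $L$ distinct code lines.
\end{prop}
\begin{proof}
Fix a set $Y_0$ of $k_0-2$ coordinates, and disjoint blocks $Y_1,\dots,Y_L$ of size $n-E+1-k_0$ outside it. Let $\cC'$ be the subcode vanishing on $Y_0$. It projects onto any two coordinates outside $Y_0$. Choose lines $\gamma_1,\dots,\gamma_L$ with independent uniform coefficients in $\cC'$. Let $\mathbf u$ equal $\gamma_j$ on $Y_j$, for each $j\ge1$, and zero elsewhere.

Consider the $L(E+1)$ polynomials $(\mathbf u-\gamma_j)_i$ with $i\notin Y_0\cup Y_j$. They are uniform of degree at most one, and pairwise independent. Each is constant with probability $1/q$. Any two are nonconstant with a common root with probability at most $1/q$. So for some choice all are nonconstant and have distinct roots. Then the $\gamma_j$ are distinct and $d(\mathbf u,\gamma_j)=E+1$. Lemma~\ref{lem:test} applies to every root.
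\end{proof}

We recall the list-decoding theorem of~\cite{AGGLZ25}. For fixed $L\ge2$ and $\theta>0$, suppose that $q/n$ is large enough in terms of $L$ and $\theta$. Then random linear codes and random RS codes have, with probability $1-o(1)$, list size at most $L$ at radius $\frac L{L+1}(1-R-\theta)n$.

\begin{thm}\label{thm:lines}
Fix $R\in(0,1)$ and $0<\eps<(1-R)/2$ such that $(1-R)/\eps$ is not an integer. Put $L=\lfloor(1-R)/\eps\rfloor$ and $E=\lfloor(1-R-\eps)n\rfloor$, and let $q\ge n^3$. With probability $1-o(1)$, a random linear code or random RS code of rate $R$ satisfies
\[
L(E+1)\le N_1(\cC;E,0)\le L(E+1)+O_{R,\eps}(1).
\]
Moreover, some line has at least $L(E+1)$ points within $E$ of $\cC$, although not all its points are. So the threshold is also sharp for plain proximity gaps and correlated agreement.
\end{thm}
\begin{proof}
Since $L+1>(1-R)/\eps$, we have $\frac L{L+1}(1-R)>1-R-\eps$. So the list size is at most $L$ at a radius $E'=E+\Omega_{R,\eps}(n)$. The second part of Lemma~\ref{lem:reduce}, with Theorem~\ref{thm:large}, gives the upper bound.

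For the lower bound, use Proposition~\ref{prop:lines}. For RS codes take $k_0=k$. For random linear codes take $k_0=k-\lceil2n/\log q\rceil=k-o(n)$. The probability of a nonzero dual word of weight at most $k_0$ is at most $2^nq^{k_0-k}\le2^{-n}$. Also $d(\cC)\ge E+2$ with high probability. The condition on $L$ holds for large $n$ because $L\eps<1-R$.

At most $L$ code lines lie within $E'$ of any line, as shown in the proof of Lemma~\ref{lem:reduce}. For the line just constructed, $L$ of them are at distance $E+1$, so none is within $E$. Every point of this line within $E$ of $\cC$ is therefore exceptional, and there are fewer than $q$ such points.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGGLZ25} O.~Alrabiah, Z.~Guo, V.~Guruswami, R.~Li and Z.~Zhang. Random Reed--Solomon codes achieve list-decoding capacity with linear-sized alphabets. \emph{Advances in Combinatorics}, 2025.
\bibitem{ACFY25} G.~Arnon, A.~Chiesa, G.~Fenzi and E.~Yogev. WHIR: Reed--Solomon proximity testing with super-fast verification. EUROCRYPT 2025.
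\bibitem{AHS26} V.~Ashvinkumar, M.~Habib and S.~Srivastava. Algorithmic improvements to list decoding of folded Reed--Solomon codes. SODA 2026.
\bibitem{BCIKS23} E.~Ben-Sasson, D.~Carmon, Y.~Ishai, S.~Kopparty and S.~Saraf. Proximity gaps for Reed--Solomon codes. \emph{J.~ACM}, 2023.
\bibitem{BCPZZ26} J.~Brakensiek, Y.~Chen, A.~Putterman, Z.~Zhang and K.~Z.~Zheng. Algorithmic list decoding of Reed--Solomon codes up to capacity. arXiv:2609.08005.
\bibitem{CZ25} Y.~Chen and Z.~Zhang. Explicit folded Reed--Solomon and multiplicity codes achieve relaxed generalized Singleton bounds. STOC 2025.
\bibitem{CS25} E.~Crites and A.~Stewart. On Reed--Solomon proximity gaps conjectures. Cryptology ePrint Archive, 2025.
\bibitem{GYXK26} Y.~Gao, H.~Yang, Y.~Xu and H.~Kan. List-decoding counterexamples yield lower bounds on mutual correlated agreement error. arXiv:2607.10572.
\bibitem{GG25} R.~Goyal and V.~Guruswami. Optimal proximity gaps for subspace-design codes and (random) Reed--Solomon codes. ECCC, 2025.
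\bibitem{GGSW26a} R.~Goyal, V.~Guruswami, Y.~Sun and M.~Wootters. Locality of curve-decoding and improved proximity gaps. arXiv:2607.08516.
\bibitem{GGSW26b} R.~Goyal, V.~Guruswami, Y.~Sun and M.~Wootters. Improved LCL equivalences and curve decoding alphabet sizes. arXiv:2610.38862.
\bibitem{GHK11} V.~Guruswami, J.~H\aa stad and S.~Kopparty. On the list-decodability of random linear codes. \emph{IEEE Trans.\ Inform.\ Theory}, 2011.
\bibitem{GK16} V.~Guruswami and S.~Kopparty. Explicit subspace designs. \emph{Combinatorica}, 2016.
\bibitem{GLS26} V.~Guruswami, S.~Li and M.~Singhal. Average-radius list-decodability of random linear codes. arXiv:2608.22663.
\bibitem{Jer26} F.~G.~Jeronimo. Algorithmic list decoding at capacity and optimal proximity gaps for Reed--Solomon codes. arXiv:2609.05870.
\bibitem{JLR26} F.~G.~Jeronimo, L.~Liu and P.~Rajpal. Optimal proximity gap for folded Reed--Solomon codes via subspace designs. arXiv:2601.10047.
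\bibitem{LMS25} M.~Levi, J.~Mosheiff and N.~Shagrithaya. Random Reed--Solomon codes and random linear codes are locally equivalent. FOCS 2025.
\bibitem{MRRSW20} J.~Mosheiff, N.~Resch, N.~Ron-Zewi, S.~Silas and M.~Wootters. LDPC codes achieve list decoding capacity. FOCS 2020.
\bibitem{RVW13} G.~Rothblum, S.~Vadhan and A.~Wigderson. Interactive proofs of proximity: delegating computation in sublinear time. STOC 2013.
\bibitem{Sil26} S.~Silas. The list size of random linear and LDPC codes at capacity. arXiv:2609.06570.
\bibitem{Sri25} S.~Srivastava. Improved list size for folded Reed--Solomon codes. SODA 2025.
\bibitem{YZ26} C.~Yuan and R.~Zhu. A syndrome-space approach to proximity gaps and correlated agreement for random linear codes and random Reed--Solomon codes. arXiv:2605.07595.
\end{thebibliography}

\appendix
\section{Proofs of Lemma~\ref{lem:reduce} and Lemma~\ref{lem:sample}}\label{app}
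\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Fix $\mathbf u$. For each exceptional $\alpha$, choose a codeword $\mathbf c_\alpha$ as in Definition~\ref{def:exc}. This is a decoding. Let $\gamma$ be a code curve and put $e=d(\mathbf u,\gamma)$. If $\gamma(\alpha)=\mathbf c_\alpha$, then $\alpha$ is a root of at least $\max\{\Delta+1,e-E\}$ of the $e$ nonzero polynomials $(\mathbf u-\gamma)_i$. Each of these has at most $\ell$ roots. So the number of such $\alpha$ is at most
\[
\frac{\ell e}{\max\{\Delta+1,\,e-E\}}\le b_0 .
\]
This proves the first statement.

For the second, any $L+1$ distinct code curves take distinct values at some $\alpha$, because $q>\ell\binom{L+1}2$. Hence at most $L$ code curves lie within $E'$ of $\mathbf u$. Remove the at most $Lb_0$ elements of the decoding that lie on them. Every other code curve has $e\ge E'+1$, so it contains at most $\ell n/(E'+1-E)$ of the remaining elements.
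\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Draw $K=\lfloor M\beta/6\rfloor$ elements without replacement, and fix $\beta$ of the draws. The first $h$ of them determine a code curve. Given that the earlier ones lie on this curve, each later one does so with probability at most $b/|S|\le1/M$. So the expected number of $\beta$-subsets lying on a code curve is at most
\[
\binom K\beta M^{h-\beta}\le(e/6)^\beta M^h<2^{-\beta}M^h\le1 .
\]
Some outcome therefore has no such subset.
\end{proof}
\end{document}
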